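# Completeness and homeomorphism types of the four Skorokhod topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We first show that Skorokhod's topologies $J_2$ and $M_2$ are not generated by any complete metric. Their closed subspaces are, up to homeomorphism, exactly the absolute $F_{\sigma\delta}$ spaces. It follows that a weakly compact family of laws need not be tight, and that no modulus of continuity characterises relative compactness. We then identify all four Skorokhod spaces up to homeomorphism. Under $J_1$ and $M_1$, path space is $\mathbb R^{\mathbb N}$. Under $J_2$ it is the subspace of sequences that tend to zero, and under $M_2$ it is the subspace of sequences that tend to zero or are unbounded.

## 1. Introduction

We use the path space of Skorokhod [16], with values in $\mathbb R^m$ for a fixed $m\ge1$.

**Definition 1.1.** Let $\mathbb D$ be the set of right-continuous paths $x\colon[0,1]\to\mathbb R^m$ with left limits and with $x(1-)=x(1)$. Put $x(0-)=x(0)$. The *graph* and the *completed graph* of $x$ are the compact sets
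$$\Gamma(x)=\{(t,z):z\in\{x(t-),x(t)\}\},\qquad \overline\Gamma(x)=\{(t,z):z\in[x(t-),x(t)]\},$$
where $[a,b]$ is the line segment from $a$ to $b$.

In 1956 Skorokhod introduced four topologies on $\mathbb D$. The topologies $J_1$ and $M_1$ compare graphs and completed graphs, respectively, as ordered sets. The topologies $J_2$ and $M_2$ compare the same sets without their order. The weaker topologies are needed when a jump of a limit process arises from a cluster of jumps in both directions, as for heavy-tailed moving averages [2]. Whitt [18] gives a systematic account.

The standard theory of weak convergence is set in Polish spaces. Kolmogorov [13] showed that $J_1$ is Polish; see also Billingsley [4, Section 12]. So is $M_1$ [18, Theorem 12.8.1], and Freeman and Swart [9] extended both results to paths with varying domains. For $J_2$ and $M_2$, Kern's survey [12, end of Section 3.2] lists the question as unresolved, and records only a weak form of the Arzelà–Ascoli theorem. We show that neither topology is Polish and that neither has a compactness criterion of the usual form.

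We also determine which spaces the four topologies produce. The answer involves the following models.

**Definition 1.2.** Give $\mathbb R^{\mathbb N}$ the product topology, and consider its subspaces
$$c_0=\{a:\limsup_n|a_n|=0\},\qquad c_{0,\infty}=\{a:\limsup_n|a_n|\in\{0,\infty\}\}.$$

The space $c_0$ is the model for many incomplete function spaces and hyperspaces; see Dobrowolski, Marciszewski and Mogilski [7] and Dijkstra, van Mill and Mogilski [6]. From that literature we take the method of coding a Borel set in a small perturbation of a given point. We combine it with the classical example that separates $J_2$ from $J_1$, in which one jump is split into three [16, 18]. We know of no earlier identification of any of the four Skorokhod spaces.

Section 2 contains the metrics, the main theorems and their consequences for compactness. The main theorems are proved in Section 3.

## 2. Definition of the four metrics and statement of results

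We use the maximum norm on $\mathbb R^m$ and on $[0,1]\times\mathbb R^m$. We write $\|\cdot\|$ for the supremum norm and $d_H$ for the Hausdorff distance. A *parametrisation* of $x$ is a continuous surjection $[0,1]\to\overline\Gamma(x)$ that is nondecreasing for the order in which the completed graph is traversed.

**Definition 2.1.** For $x,y\in\mathbb D$ let
$$d_{J_1}(x,y)=\inf_\lambda\max\{\|\lambda-\mathrm{id}\|,\|x\circ\lambda-y\|\},\qquad d_{M_1}(x,y)=\inf_{u,v}\|u-v\|,$$
$$d_{J_2}(x,y)=d_H(\Gamma(x),\Gamma(y)),\qquad d_{M_2}(x,y)=d_H(\overline\Gamma(x),\overline\Gamma(y)).$$
Here $\lambda$ runs over the increasing homeomorphisms of $[0,1]$, and $u,v$ run over the parametrisations of $x,y$.

These separable metrics generate Skorokhod's topologies [9, 18]. For $m\ge2$ we obtain the strong versions of $M_1$ and $M_2$. Each metric is bounded by $d_{J_1}(x,y)\le\|x-y\|$.

A space is an *absolute $F_{\sigma\delta}$* if it is homeomorphic to an $F_{\sigma\delta}$ subset of the Hilbert cube $\mathbb H=[0,1]^{\mathbb N}$. Every $F_{\sigma\delta}$ subset of a Polish space has this property.

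**Theorem 2.2.** *Let $\tau\in\{J_2,M_2\}$.*

(a) *$(\mathbb D,\tau)$ is an absolute $F_{\sigma\delta}$.*

(b) *Every absolute $F_{\sigma\delta}$ is homeomorphic to a closed subset of $(\mathbb D,\tau)$.*

(c) *No complete metric generates $\tau$.*

(d) *$(\mathbb D,J_2)$ is meagre in itself, whereas $(\mathbb D,M_2)$ is a Baire space.*

**Theorem 2.3.** *For every $m\ge1$:*

(a) *$(\mathbb D,J_1)$ and $(\mathbb D,M_1)$ are homeomorphic to $\mathbb R^{\mathbb N}$.*

(b) *$(\mathbb D,J_2)$ is homeomorphic to $c_0$.*

(c) *$(\mathbb D,M_2)$ is homeomorphic to $c_{0,\infty}$.*

By Theorem 2.2(c)–(d), these three types are distinct. Some authors allow a jump at time $1$. In their space, $\mathbb D$ is the $G_\delta$ set of paths whose graph has a single point over $t=1$. So Theorem 2.2(c) holds under that convention too.

Theorem 2.2 has the following consequences for weak convergence.

**Theorem 2.4.** *Let $\tau\in\{J_2,M_2\}$.*

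(a) *Some weakly compact set of Borel probability measures on $(\mathbb D,\tau)$ is not uniformly tight.*

(b) *There are no functions $w_0,w_1,\ldots\colon\mathbb D\to[0,\infty]$ such that a nonempty set $A$ is relatively compact if and only if $\sup_Aw_0<\infty$ and $\lim_k\sup_Aw_k=0$.*

(c) *The relatively compact sequences do not form a Borel subset of $\mathbb D^{\mathbb N}$.*

By Theorem 2.2(b), there is a closed embedding $g\colon\mathbb Q\to(\mathbb D,\tau)$. Preiss [14] showed that $\mathbb Q$ carries a weakly compact set of probability measures that is not uniformly tight. Its image under $g$ is weakly compact. The image is not uniformly tight, because compact sets have compact preimages under $g$. This proves (a).

For (b) we use Christensen's theorem [5, Theorem 3.3]. It states that a separable metrisable space is Polish if it has compact subsets $K_\alpha$, increasing in $\alpha\in\mathbb N^{\mathbb N}$, such that every compact set lies in one of them. Suppose that functions $w_k$ as in (b) exist. For $\alpha=(\alpha_0,\alpha_1,\ldots)$, let $K_\alpha$ be the closure of
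$$\{x:w_0(x)\le\alpha_0,\ \ w_k(x)\le1/j\text{ for all }j\ge1\text{ and }k\ge\alpha_j\}.$$
These sets satisfy Christensen's hypotheses, which contradicts Theorem 2.2(c).

For (c), choose Borel functions $r_n$ of a nonempty compact set $K\subset[0,1]$ such that $(r_n(K))_n$ is dense in $K$ [11, Theorem 12.13]. Then $K\subset\mathbb Q$ if and only if all $r_n(K)$ are rational and $(g(r_n(K)))_n$ is relatively compact. By Hurewicz's theorem, $\{K:K\subset\mathbb Q\}$ is not Borel [11, Sections 27 and 33], and (c) follows.

## 3. Proofs of Theorems 2.2 and 2.3

We begin with Theorem 2.2(a)–(c), whose proof is elementary. All continuity statements will rest on the following form of the standard convergence criteria.

**Lemma 3.1.** *We have $x_n\to x$ in $\tau$ if and only if, for every $t\in[0,1]$ and $\varepsilon>0$, there is a relatively open interval $I\ni t$ on which, for all large $n$, the path $x_n$ is uniformly within $\varepsilon$ of a function $v_n$ of the following kind.*

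- *For $M_2$, $v_n$ takes values in $[x(t-),x(t)]$.*
- *For $J_2$, $v_n$ takes values in $\{x(t-),x(t)\}$.*
- *For $M_1$ and $J_1$, $v_n$ is as for $M_2$ and $J_2$, respectively, and is also nondecreasing in the direction from $x(t-)$ to $x(t)$.*

*Proof.* For $J_1$ and $M_1$, necessity follows from Definition 2.1. Sufficiency follows from [8, Proposition 3.6.5] and [18, Theorem 12.5.1].

For $J_2$ and $M_2$, the condition says that the graphs, respectively the completed graphs, of $x_n$ eventually lie in each neighbourhood of that of $x$. It is therefore necessary. It also gives $x_n(t)\to x(t)$ at continuity points of $x$, and the corresponding points $(t,x(t))$ are dense in $\Gamma(x)$. This proves sufficiency for $J_2$. For $M_2$, consider a short interval around a jump time of $x$. Over this interval, $\overline\Gamma(x_n)$ is connected, stays near the jump segment and comes near both its ends. It therefore comes near all its points. ∎

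Two consequences will be used repeatedly.

**(F1)** In each topology, $x_n\to x$ implies that $\sup_n\|x_n\|<\infty$, and that $x_n(t_n)\to x(t)$ whenever $t_n\to t$ and $x$ is continuous at $t$. In particular, $x_n(0)\to x(0)$, and $x_n\to x$ almost everywhere and in $L^1$. On the set $\mathcal C$ of continuous paths, all four topologies are the uniform one.

**(F2)** Let $\Phi_n\to\Phi$ locally uniformly, where these are continuous maps from $[0,1]\times\mathbb R^m$ to a Euclidean space. If $x_n\to x$ in $J_1$ or $J_2$, then $\Phi_n(\cdot,x_n(\cdot))\to\Phi(\cdot,x(\cdot))$ in the same topology.

**Proposition 3.2.** *$(\mathbb D,J_2)$ and $(\mathbb D,M_2)$ are absolute $F_{\sigma\delta}$ spaces.*

*Proof.* Let $G$ be $\Gamma$ or $\overline\Gamma$, as appropriate. It embeds $\mathbb D$ isometrically in the Polish space $\mathcal K$ of nonempty compact subsets of $[0,1]\times\mathbb R^m$.

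Let $S_j$ consist of the step paths $s\in\mathbb D$ with $\|s\|\le j$ whose intervals of constancy have length at least $1/j$. It is compact in $J_1$, and hence in all four topologies. Put $B_k=\{0\}\times[-1/k,1/k]^m$ and
$$F_{k,j}=\{K\in\mathcal K:K\subset G(s)+B_k\text{ and }G(s)\subset K+B_k\text{ for some }s\in S_j\}.\tag{3.1}$$
These sets are closed, since $S_j$ is compact. We claim that $G(\mathbb D)=\bigcap_k\bigcup_jF_{k,j}$.

Every path is a uniform limit of step paths, which gives one inclusion. Conversely, suppose that $K$ has a witness $s_k$ for every $k$. At each common continuity point of $s_k$ and $s_l$, the fibre of $K$ is nonempty, so $|s_k-s_l|\le1/k+1/l$ there. The bound extends to all times by one-sided continuity. Thus $s_k$ converges uniformly to some $x\in\mathbb D$, and $K=\lim_kG(s_k)=G(x)$. ∎

**Definition 3.3.** A *$\tau$-code* for a metrisable space $E$ is a continuous injection $q\mapsto g_q$ from $E$ to $(\mathbb D,\tau)$ with the following properties.

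(i) $\|g_q\|\le1$, $g_q=0$ on $[0,\frac12)\cup\{1\}$, and $g_q(\frac12)\ne0$.

(ii) If $g_{q^n}$ converges almost everywhere to an element of $\mathbb D$, then $(q^n)$ has a subsequence that converges in $E$.

By (F1), a code is a closed embedding.

Let $E\subset\mathbb H$ be an $F_{\sigma\delta}$ set. Write $E=\bigcap_k\bigcup_jE_{k,j}$, with $E_{k,j}$ closed and increasing in $j$. For $q\in\mathbb H$ and $j,k\ge1$, put
$$\ell_{k,j}(q)=2^{-j-2}\min\{1,\operatorname{dist}(q,E_{k,j})\}.\tag{3.2}$$
If $q\in E$, then for each $k$ the sequence $(\ell_{k,j}(q))_j$ is positive on a finite initial segment and zero afterwards. If $q\notin E$, then for some $k$ all its terms are positive.

**Lemma 3.4.** *Every absolute $F_{\sigma\delta}$ has a code for $J_2$ and $M_2$. The space $\mathbb N\times\mathbb H$ has a code for all four topologies.*

*Proof.* We place blocks of lengths (3.2) next to each other and remove the right half of each. Precisely, let $s_{k,j}=\sum_{i\ge j}\ell_{k,i}\le\frac14$ and
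$$T_k(q)=[0,\tfrac12)\setminus\bigcup_j\big[s_{k,j}(q)-\tfrac12\ell_{k,j}(q),\ s_{k,j}(q)\big).$$
Let $a_k(u)=1-2^{-k}+2^{-k-1}u$, so that the intervals $a_k([0,1))$ partition $[\frac12,1)$. With $\mathbf e$ the first unit vector of $\mathbb R^m$, define, for all $q\in\mathbb H$,
$$g_q=\sum_{k\ge1}2^{-k}(1+q_k)\,\mathbf 1_{a_k(T_k(q))}\,\mathbf e.\tag{3.3}$$
For $q\in E$, each summand is a step path, so $g_q\in\mathbb D$ and (i) holds. The values $g_q(a_k(\frac13))$ determine $q$.

Let $q^n\to q$ in $E$. Fix $k$, and let $j_0$ be the first index with $\ell_{k,j_0}(q)=0$. The endpoints of the removed intervals with $j<j_0$ converge. The other removed intervals lie in $[0,s_{k,j_0}(q^n)]$, which shrinks to $\{0\}$. The additional oscillations of $g_{q^n}$ therefore concentrate at the time $a_k(0)$. At that time $g_q$ jumps between the limits of the two values involved. Near $t=1$ all the paths are uniformly small. Lemma 3.1 gives $g_{q^n}\to g_q$ in $J_2$ and $M_2$.

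To check (ii), suppose that $q^n\in E$ and $g_{q^n}\to y\in\mathbb D$ almost everywhere. Along a subsequence, $q^n\to q\in\mathbb H$. Then $g_{q^n}\to g_q$ off a countable set, so $y=g_q$ almost everywhere. Suppose that $q\notin E$. For some $k$, the function $g_q$ then takes both values $0$ and $2^{-k}(1+q_k)\mathbf e$ on subintervals of every right neighbourhood of $a_k(0)$. This contradicts the right-continuity of $y$, so $q\in E$.

For $(n,q)\in\mathbb N\times\mathbb H$, use (3.3) with $T_k=[0,\frac12)$ for $k\ge2$ and
$$T_1=\bigcup_{0\le i<2^n}2^{-n-2}[2i,2i+1).$$
This gives an injection that satisfies (i) and is continuous for the supremum norm. Paths with different $n$ are at $L^1$ distance at least $1/32$. So (ii) follows from bounded convergence and the compactness of $\mathbb H$. ∎

**Corollary 3.5.** *Every absolute $F_{\sigma\delta}$ embeds as a closed subset of $(\mathbb D,J_2)$ and of $(\mathbb D,M_2)$. Neither space is completely metrisable.*

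*Proof.* Codes are closed embeddings. The space $\mathbb Q$ is an absolute $F_{\sigma\delta}$ that is not completely metrisable. ∎

We turn to the homeomorphism types. All spaces below are separable and metrisable, and AR and ANR stand for absolute retract and absolute neighbourhood retract. We use the following terms.

- A map $f$ into $X$ is *approximable* by maps of a given kind if, for every open cover of $X$, there is a continuous map $h$ of that kind such that each pair $\{f(q),h(q)\}$ lies in a member of the cover.
- A closed set $A\subset X$ is a *$Z$-set* if the identity of $X$ is approximable by maps into $X\setminus A$. A *$Z$-embedding* is an embedding onto a $Z$-set.
- A set $Y\subset X$ is *homotopy dense* if there is a continuous $H\colon X\times[0,1]\to X$ with $H(x,0)=x$ and $H(x,\delta)\in Y$ for $\delta>0$.
- $X$ is *$E$-universal* if, for every open $U\subset X$, every continuous map $E\to U$ is approximable by $Z$-embeddings into $U$.

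The next theorem collects the results that we quote.

**Theorem 3.6.**

(a) *If $Y$ is homotopy dense in $X$, then $X$ is an ANR, respectively an AR, if and only if $Y$ is. A contractible ANR is an AR* [15, Chapter 6].

(b) *A locally contractible space that is a countable union of finite-dimensional compact sets is an ANR* (Haver [10]).

(c) *An $(\mathbb N\times\mathbb H)$-universal Polish AR is homeomorphic to $\mathbb R^{\mathbb N}$* (Toruńczyk [17]).

(d) *Let $X$ and $X'$ be absolute $F_{\sigma\delta}$ ARs that are $E$-universal for every absolute $F_{\sigma\delta}$ space $E$. They are homeomorphic if both are countable unions of $Z$-sets, or if both have a homotopy dense Polish subspace* (Bestvina and Mogilski [3]; Banakh, Radul and Zarichnyi [1, Section 1.6]).

In the terminology of these sources, $(\mathbb N\times\mathbb H)$-universality implies the strong discrete approximation property, which is Toruńczyk's condition. That property makes every $Z$-set a strong $Z$-set, so the spaces in (d) are strongly $F_{\sigma\delta}$-universal [3, Propositions 1.7 and 2.2]. The two cases of (d) are then the uniqueness theorems for absorbing and for coabsorbing spaces.

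For an open cover $\mathcal U$ of an open subset $U$ of a metric space $(X,d)$, put
$$\varepsilon_{\mathcal U}(x)=\tfrac12\min\Big\{1,\ \sup_{W\in\mathcal U}\operatorname{dist}(x,X\setminus W)\Big\}.$$
This function is continuous and is positive on $U$. For $x\in U$, the closed ball of radius $\varepsilon_{\mathcal U}(x)$ about $x$ lies in a member of $\mathcal U$.

**Lemma 3.7.** *Suppose that $P\colon X\times(0,\frac12]\times E\to X$ and $R\colon X\times(0,\frac12]\to X$ are continuous and satisfy the following conditions.*

(i) *$d(P(x,\delta,q),x)\le\delta$ and $d(R(x,\delta),x)\le\delta$.*

(ii) *$P$ and $R$ have disjoint ranges.*

(iii) *The point $P(x,\delta,q)$ determines $q$.*

(iv) *If $P(x_n,\delta_n,q^n)$ converges in $X$ and $\delta_n\to\delta>0$, then $(q^n)$ has a convergent subsequence.*

*Then $X$ is $E$-universal.*

*Proof.* Given $f\colon E\to U$ and an open cover $\mathcal U$ of $U$, put
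$$h(q)=P\big(f(q),\varepsilon_{\mathcal U}(f(q)),q\big).$$
This is a continuous injection into $U$, and each pair $\{f(q),h(q)\}$ lies in a member of $\mathcal U$.

Suppose that $h(q^n)\to y\in U$. If $\varepsilon_{\mathcal U}(f(q^n))\to0$ along a subsequence, then $f(q^n)\to y$ along it, by (i). This would give $\varepsilon_{\mathcal U}(y)=0$, which is false. So (iv) applies to a subsequence, and $h$ is a closed embedding into $U$.

For any open cover $\mathcal V$ of $U$, the map $x\mapsto R(x,\varepsilon_{\mathcal V}(x))$ approximates the identity and misses $h(E)$. Hence $h(E)$ is a $Z$-set in $U$. ∎

**Proposition 3.8.** *If $E$ has a $\tau$-code, then $(\mathbb D,\tau)$ is $E$-universal.*

*Proof.* For $g\in\mathbb D$ with $\|g\|\le1$ and $g(0)=g(1)=0$, define the concatenation
$$(g\star_\delta x)(t)=\begin{cases}x(0)+\delta g(t/\delta),&t<\delta,\\ x\big((t-\delta)/(1-\delta)\big),&t\ge\delta.\end{cases}$$
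It has no jump at time $\delta$. Treating its two parts separately in Definition 2.1 gives
$$d_\tau(g\star_\delta x,\ g'\star_{\delta'}x')\le|\delta-\delta'|+d_\tau(g,g')+d_\tau(x,x')+|x(0)-x'(0)|.$$
So concatenation is jointly continuous.

We also have $d_\tau(g\star_\delta x,x)\le\delta$. To see this for $J_1$, use the time change that equals $(t-\delta)/(1-\delta)$ on $[\delta+\eta,1]$ and is linear before, and let $\eta\downarrow0$.

Put $P(x,\delta,q)=g_q\star_\delta x$ and $R(x,\delta)=g^\circ\star_\delta x$, where $g^\circ(t)=t\mathbf 1_{[0,1/2)}(t)\mathbf e$. We check the remaining conditions of Lemma 3.7.

The path $P(x,\delta,q)$ first leaves its initial value at time $\delta/2$, while $R(x,\delta)$ leaves it immediately. This gives (ii). It also shows that $P(x,\delta,q)$ determines $\delta$, then $g_q$, and then $q$.

Finally, let $y_n=P(x_n,\delta_n,q^n)\to y$ and $\delta_n\to\delta>0$. By (F1),
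$$g_{q^n}(t)=\frac{y_n(\delta_nt)-y_n(0)}{\delta_n}\longrightarrow\frac{y(\delta t)-y(0)}{\delta}$$
for almost every $t$. The limit agrees on $[0,1)$ with an element of $\mathbb D$, so Definition 3.3(ii) gives (iv). ∎

**Proposition 3.9.** *For $\tau\in\{M_1,M_2\}$, the set $\mathcal C$ is homotopy dense in $(\mathbb D,\tau)$. Hence $(\mathbb D,\tau)$ is an AR and a Baire space.*

*Proof.* Let
$$H(x,\delta)(t)=\int_0^1x\big((1-\delta)t+\delta u\big)\,du.$$
For $\delta>0$ this path is continuous. By the $L^1$ convergence in (F1), it depends continuously on $(x,\delta)$ in the supremum norm.

Averaging preserves both monotonicity and the property of lying within $\varepsilon$ of a segment. So Lemma 3.1 gives $H(x_n,\delta_n)\to x$ whenever $x_n\to x$ and $\delta_n\to0$.

The Banach space $\mathcal C$ is an AR, so Theorem 3.6(a) applies. A space with a dense Polish subspace is a Baire space. ∎

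Averaging destroys jumps, so $J_1$ and $J_2$ need a different deformation. We apply a change of the space variable that is locally constant near the values of the path. Let $\mathcal P\subset\mathbb D$ be the set of paths that are affine on each interval of some finite partition of $[0,1]$.

**Lemma 3.10.** *For $\tau\in\{J_1,J_2\}$, the set $\mathcal P$ is homotopy dense in $(\mathbb D,\tau)$. It is a countable union of finite-dimensional compact sets.*

*Proof.* Put $\theta(s)=\min\{1,(s-1)^+\}$, and first let $m=1$. For $n\ge1$ and $0\le i\le n$, define
$$\varphi^x_{n,i}(z)=\int_0^z\theta\Big(n\operatorname{dist}\big((i/n,u),\Gamma(x)\big)\Big)\,du,$$
$$\Phi^x_n(t,z)=\sum_{i=0}^n(1-|nt-i|)^+\,\varphi^x_{n,i}(z).$$
The function $\Phi^x_n$ is continuous. It depends continuously on $x$ in the locally uniform topology.

If $|t-i/n|\le1/n$, then $\varphi^x_{n,i}$ is constant on $[x(t)-1/n,x(t)+1/n]$. We can partition $[0,1]$ into finitely many intervals on which $x$ oscillates by less than $1/n$. So $\varphi^x_{n,i}\circ x$ is a step function on $\{t:|t-i/n|\le1/n\}$. It follows that $\Phi^x_n(\cdot,x(\cdot))\in\mathcal P$.

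Now let $x_k\to x$ and $n_k\to\infty$, and fix $\varepsilon>0$. By Lemma 3.1 and compactness, the following holds for all large $k$. Over any time interval of length $4/n_k$, the values in $\Gamma(x_k)$ lie within $\varepsilon$ of a set of at most two points. The integrand defining $\varphi^{x_k}_{n_k,i}$ therefore equals $1$ outside a set of measure at most $4\varepsilon+8/n_k$. Hence
$$\sup_{t,z}\big|\Phi^{x_k}_{n_k}(t,z)-z\big|\longrightarrow0.\tag{3.4}$$

For general $m$, apply this construction to each coordinate. When $1/\delta=n+s$ with $s\in[0,1]$, put
$$H(x,\delta)(t)=(1-s)\Phi^x_n(t,x(t))+s\Phi^x_{n+1}(t,x(t)),$$
and let $H(x,0)=x$. Continuity follows from (F2) for $\delta>0$, and from (3.4) at $\delta=0$.

A path in $\mathcal P$ is uniquely described by its true breakpoints and the coefficients of its affine pieces. For a fixed number of breakpoints, these parameters range over an open subset of a Euclidean space. The parametrisation is injective and $J_1$-continuous, so it embeds every compact set of parameters. This proves the second assertion. ∎

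The next two proofs need a way to follow a jump under perturbation. Let $\tau\in\{J_1,J_2\}$, and let $x$ jump at $t_0$. Let $\Gamma^-$ and $\Gamma^+$ be the closures of $\{(t,x(t)):t<t_0\}$ and $\{(t,x(t)):t\ge t_0\}$. They are disjoint compact sets with union $\Gamma(x)$. Take $\eta>0$ with
$$3\eta<\operatorname{dist}(\Gamma^-,\Gamma^+),\qquad2\eta<\min\{t_0,1-t_0\}.\tag{3.5}$$
Choose a continuous function $\Psi$ that equals $0$ within distance $\eta$ of $\Gamma^-$ and $1$ within distance $\eta$ of $\Gamma^+$. For $d_\tau(y,x)<\eta$, define the *pattern* of $y$ at $t_0$ by
$$p^y(t)=\Psi(t,y(t)).$$
It is a $\{0,1\}$-valued path, equal to $0$ on $[0,t_0-\eta]$ and to $1$ on $[t_0+\eta,1]$. By (F2), it depends continuously on $y$. If $\tau=J_1$, it is a time change of $\mathbf 1_{[t_0,1]}$.

**Proposition 3.11.** *$(\mathbb D,J_1)$ and $(\mathbb D,J_2)$ are ARs.*

*Proof.* We first show local contractibility. Fix $x$ and $\varepsilon>0$. Let $\Delta_1,\ldots,\Delta_r$ be the jumps of $x$ of size at least $\varepsilon$, at times $t_1,\ldots,t_r$. After subtracting them and taking a short moving average, we obtain $g\in\mathcal C$ such that
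$$x^*=g+\sum_j\Delta_j\mathbf 1_{[t_j,1]}\quad\text{satisfies}\quad\|x-x^*\|\le2\varepsilon.$$
Choose $\eta<\varepsilon$ such that (3.5) holds at every $t_j$, the intervals $[t_j-\eta,t_j+\eta]$ are disjoint, and $|g(s)-g(t)|\le\varepsilon$ whenever $|s-t|\le\eta$. For $d_\tau(y,x)<\eta$, let $p^y_j$ be the pattern of $y$ at $t_j$, and put
$$y^*=g+\sum_j\Delta_jp^y_j.$$

Each point $(t,y(t))$ is within $\eta$ of a point of $\Gamma(x)$, and the patterns record on which side of each jump that point lies. Thus $\|y-y^*\|\le\eta+2\varepsilon+\varepsilon\le4\varepsilon$. Move $y$ linearly to $y^*$. This homotopy is continuous by (F2), and it stays within $5\varepsilon$ of $x$.

Next extend the patterns to $\mathbb R$ by constants, and replace $p_j^y(t)$ by $p^y_j(t_j+(t-t_j)/s)$, with $s$ decreasing from $1$ to $0$. At $s=0$ take the path $x^*$. Near any given time, at most one pattern is nonconstant. So Lemma 3.1 shows that this homotopy is continuous, also at $s=0$. It stays within $\varepsilon$ of $x^*$ in $d_\tau$. We have contracted the $\eta$-ball about $x$ inside the closed $5\varepsilon$-ball.

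The subspace $\mathcal P$ is locally contractible as well. Indeed, let $H$ be the homotopy of Lemma 3.10, and let $U$ be a neighbourhood of $x\in\mathcal P$. Choose a neighbourhood $U'$ of $x$ and $\delta_0>0$ with $H(U'\times[0,\delta_0])\subset U$. If $F$ contracts a neighbourhood $V$ of $x$ in $U'$, then $(y,s)\mapsto H(F(y,s),\delta_0s)$ contracts $V\cap\mathcal P$ in $U\cap\mathcal P$.

By Theorem 3.6(b), $\mathcal P$ is an ANR. By Theorem 3.6(a), so is $(\mathbb D,\tau)$. It is an AR because $(x,s)\mapsto sx$ contracts it. ∎

**Proposition 3.12.** *$(\mathbb D,J_2)$ is a countable union of $Z$-sets. In particular, it is meagre in itself.*

*Proof.* By Lemma 3.1, continuous paths cannot converge in $J_2$ to a path with a jump. So $\mathcal C$ is closed. It is a $Z$-set, since every path $R(x,\delta)$ in Proposition 3.8 has a jump.

Now let $x$ jump at $t_0$, and take $\eta$ as in (3.5). Let $V$ be the open $\eta$-ball about $x$, and let $A$ be the closed $(\eta/2)$-ball. Countably many such sets $A$ cover $\mathbb D\setminus\mathcal C$. Fix $k>2/\eta$. With $F_{k,j}$ as in (3.1), the set $A$ is the union over $j$ of the closed sets
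$$A_j=\{y\in A:\Gamma(y)\in F_{k,j}\}.$$
In a path of $A_j$, any two jumps of size greater than $\eta$ are at least $1/j$ apart. It suffices to show that $A_j$ is a $Z$-set.

For $y\in V$, let $\sigma=\sigma(y)$ be the first time at which $p^y=1$. Then $\sigma>\eta$ and $|y(\sigma)-y(\sigma-)|>\eta$. The time $\sigma$ is continuous in $y$, because $\Gamma(p^y)$ is.

The values $y(\sigma)$ and $y(\sigma-)$ are also continuous in $y$. Indeed, if $y_n\to y$ in $V$, every limit point of $(\sigma(y_n),y_n(\sigma(y_n)))$ lies in $\Gamma(y)$, has time coordinate $\sigma(y)$ and is within $\eta$ of $\Gamma^+$. The only such point is $(\sigma,y(\sigma))$. The same argument with $\Gamma^-$ applies to the left limits.

For $0<\delta\le\eta$, split the jump at $\sigma$ into three:
$$y^\delta(t)=\begin{cases}y\big(t\sigma/(\sigma-\delta)\big),&t<\sigma-\delta,\\ y(\sigma),&\sigma-\delta\le t<\sigma-\delta/2,\\ y(\sigma-),&\sigma-\delta/2\le t<\sigma,\\ y(t),&t\ge\sigma.\end{cases}$$
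The graph of $y^\delta$ consists of a compressed copy of $\Gamma(y)\cap\{t\le\sigma\}$, two horizontal segments, and $\Gamma(y)\cap\{t\ge\sigma\}$. By the continuity of $\sigma$, $y(\sigma)$ and $y(\sigma-)$, each of these sets depends continuously on $(y,\delta)$. Moreover, $d_{J_2}(y^\delta,y)\le\delta$.

Given an open cover $\mathcal U$ of $\mathbb D$, send $y\in V$ to $y^{\delta(y)}$, where
$$\delta(y)=\min\{\varepsilon_{\mathcal U}(y),\ 1/j,\ \eta-d_{J_2}(y,x)\},$$
and fix all paths outside $V$. This map is continuous and approximates the identity. The image of each $y\in V$ has two jumps of size greater than $\eta$ that are less than $1/j$ apart. The map therefore misses $A_j$.

Finally, $Z$-sets are nowhere dense, which gives the last assertion. ∎

Propositions 3.9 and 3.12 prove Theorem 2.2(d). It remains to check the hypotheses of Theorem 3.6(d) for the models. For $c_0$ they are known [6, 7], and the following argument covers both spaces.

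**Proposition 3.13.** *The spaces $c_0$ and $c_{0,\infty}$ are absolute $F_{\sigma\delta}$ ARs, and they are $E$-universal for every absolute $F_{\sigma\delta}$ space $E$. The first is a countable union of $Z$-sets. The second has a homotopy dense Polish subspace.*

*Proof.* In $\mathbb R^{\mathbb N}$, the set $c_0$ is $F_{\sigma\delta}$ and the unbounded sequences form a $G_\delta$. So both spaces are absolute $F_{\sigma\delta}$ spaces.

Use the metric $d(a,b)=\sup_n\min\{1/n,|a_n-b_n|\}$. With $\theta$ as in Lemma 3.10, put
$$(a*_\delta b)_n=(1-\theta(n\delta))a_n+\theta(n\delta)b_n.$$
This sequence is continuous in $(a,\delta,b)$, lies within $\delta$ of $a$, and agrees with $b$ for $n\ge2/\delta$.

The homotopy $a*_\delta0$ shows that both spaces are homotopy dense in $\mathbb R^{\mathbb N}$, so they are ARs. The homotopy $a*_\delta(1,2,3,\ldots)$ shows that the Polish set of unbounded sequences is homotopy dense in $c_{0,\infty}$.

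The closed sets $\{a\in c_0:\sup_n|a_n|\le k\}$ cover $c_0$. To see that they are $Z$-sets, take $b_n=(k+1)(1-\theta(n\delta/4))$. Then $a*_\delta b$ is eventually zero and equals $k+1$ for $2/\delta\le n\le4/\delta$. It remains to put $\delta=\varepsilon_{\mathcal U}(a)$.

For universality, let $E\subset\mathbb H$ and $\ell_{k,j}$ be as in (3.2). Choose a continuous $\beta\colon[0,\infty)\to[0,1]$ that equals $1$ on $[1,2]$ and vanishes outside $(\frac12,4)$. For $q\in\mathbb H$, let $b(q)$ list, in a fixed order, the entries of the three families
$$\big(2^{-k}\beta(2^i\ell_{k,j}(q))\big)_{i,j,k\ge1},\qquad(2^{-i})_{i\ge1},\qquad(2^{-i-k}q_k)_{i,k\ge1}.$$
This sequence is bounded and continuous in $q$. Each positive $\ell_{k,j}(q)$ contributes at most three nonzero entries to the first family, one of which equals $2^{-k}$. Hence $b(q)\in c_0$ if and only if $q\in E$. By the other two families, every tail of $\delta b(q)$ determines $\delta$ and $q$.

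Put $P(a,\delta,q)=a*_\delta(\delta b(q))$ and $R(a,\delta)=a*_\delta0$. Conditions (i)–(iii) of Lemma 3.7 follow from the properties above. For (iv), pass to a subsequence with $q^n\to q\in\mathbb H$. The limit of $P(a^n,\delta_n,q^n)$ has the same tail as $\delta b(q)$, so it is bounded. If it belongs to either space, it must therefore tend to zero. Thus $q\in E$. ∎

**Corollary 3.14.** *The homeomorphisms of Theorem 2.3 exist.*

*Proof.* All four path spaces are ARs, by Propositions 3.9 and 3.11.

For $J_1$ and $M_1$, they are Polish [9, 18]. They are $(\mathbb N\times\mathbb H)$-universal by Lemma 3.4 and Proposition 3.8. Theorem 3.6(c) gives part (a).

For $J_2$ and $M_2$, they are absolute $F_{\sigma\delta}$ spaces by Proposition 3.2. They are $E$-universal for every absolute $F_{\sigma\delta}$ space $E$, again by Lemma 3.4 and Proposition 3.8. The first case of Theorem 3.6(d), with Propositions 3.12 and 3.13, gives part (b). The second case, with Propositions 3.9 and 3.13, gives part (c). ∎

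## References

1. T. Banakh, T. Radul and M. Zarichnyi. *Absorbing Sets in Infinite-Dimensional Manifolds.* VNTL, Lviv, 1996.
2. B. Basrak and D. Krizmanić. A limit theorem for moving averages in the α-stable domain of attraction. *Stochastic Process. Appl.*, 124:1070–1083, 2014.
3. M. Bestvina and J. Mogilski. Characterizing certain incomplete infinite-dimensional absolute retracts. *Michigan Math. J.*, 33:291–313, 1986.
4. P. Billingsley. *Convergence of Probability Measures.* Wiley, second edition, 1999.
5. J. P. R. Christensen. *Topology and Borel Structure.* North-Holland, 1974.
6. J. J. Dijkstra, J. van Mill and J. Mogilski. The space of infinite-dimensional compacta and other topological copies of $(l_f^2)^\omega$. *Pacific J. Math.*, 152:255–273, 1992.
7. T. Dobrowolski, W. Marciszewski and J. Mogilski. On topological classification of function spaces $C_p(X)$ of low Borel complexity. *Trans. Amer. Math. Soc.*, 328:307–324, 1991.
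8. S. N. Ethier and T. G. Kurtz. *Markov Processes: Characterization and Convergence.* Wiley, 1986.
9. N. Freeman and J. M. Swart. Skorokhod's topologies on path space. arXiv:2301.05637.
10. W. E. Haver. Locally contractible spaces that are absolute neighborhood retracts. *Proc. Amer. Math. Soc.*, 40:280–284, 1973.
11. A. S. Kechris. *Classical Descriptive Set Theory.* Springer, 1995.
12. J. Kern. The Skorokhod topologies: what they are and why we should care. arXiv:2210.16026.
13. A. N. Kolmogorov. On Skorokhod convergence. *Theory Probab. Appl.*, 1:215–222, 1956.
14. D. Preiss. Metric spaces in which Prohorov's theorem is not valid. *Z. Wahrscheinlichkeitstheorie verw. Gebiete*, 27:109–116, 1973.
15. K. Sakai. *Geometric Aspects of General Topology.* Springer, 2013.
16. A. V. Skorokhod. Limit theorems for stochastic processes. *Theory Probab. Appl.*, 1:261–290, 1956.
17. H. Toruńczyk. Characterizing Hilbert space topology. *Fund. Math.*, 111:247–262, 1981. Correction: 125:89–93, 1985.
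18. W. Whitt. *Stochastic-Process Limits.* Springer, 2002.
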